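\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\ri}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Gell-Mann and Low formula: admissible initial states,\\ optimal rates and exceptional couplings}
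\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gell-Mann and Low formula is meant to produce an eigenstate of $H_0+V$ from an eigenstate of $H_0$. For a degenerate level, we give a necessary and sufficient condition for its convergence. We require no gap, no finite multiplicity and no splitting of the degeneracy, but only a continuation of the eigenvectors by absolutely continuous parallel transport. In the discrete spectrum we determine the optimal exponent of convergence for every system. Under the assumptions of Brouder, Panati and Stoltz, their exponent $1/3$ becomes $1/2$ or $1$, according to an explicit criterion. Finally, the classical assertion that the limit is an eigenstate whenever it exists is false already for $3\times3$ matrices. We prove that, with no assumption on the spectrum, it holds for all but countably many values of the coupling constant, and that there can be infinitely many exceptions.
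\end{abstract}

\section{Introduction}

In many-body theory, interacting eigenstates are commonly obtained from free ones by turning on the interaction over a long time $1/\eps$. The evolved state carries a phase which diverges as $\eps\to0$, and Gell-Mann and Low~\cite{GML} removed it by dividing the state by its overlap with the initial one. Their theorem, first derived in perturbation theory, is often stated in the following non-perturbative form: if the ratio has a limit, then this limit is an eigenstate of the interacting Hamiltonian (see for instance~\cite{Molinari}). The existence of the limit for a simple isolated eigenvalue is due to Nenciu and Rasche~\cite{NR}.

\medskip

For a degenerate level the initial state has to be chosen with care, as the two-level model solved in~\cite{BSP} shows. Let $\cP_0$ be the projector onto the level. Brouder, Panati and Stoltz~\cite{BPS} proved that the eigenvectors of $\cP_0V\cP_0$ are suitable, under gap, splitting and overlap conditions. Their proof gives an error $O(\eps^{1/3})$, and they indicate the bound $O(\eps^{1/(2p+1)})$ when the degeneracy is lifted at order~$p$, along with extensions to crossings and permanent degeneracies. Schmid~\cite[Section~4.5]{Schmid} later treated non-isolated eigenvalues carrying smooth families of finite rank projectors, building on the adiabatic theorem without a gap~\cite{AE,Bornemann,Teufel}. These general theorems give sufficient conditions.

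The present paper gives necessary conditions and lower bounds which match the sufficient conditions and upper bounds. In a setting which contains those of~\cite{BPS,Schmid}, we determine exactly when the limit exists and when it is an eigenstate (Theorem~\ref{thm:states}). In the discrete spectrum we find the optimal rate (Theorem~\ref{thm:rate}). The exponent $1/(p+1)$ for a gap which vanishes to order $p$ \emph{in time} goes back to Born and Fock~\cite{BF}, see also~\cite{Hagedorn}. Here the switching function is arbitrary, so that the gap need not vanish to finite order in time, and the exponent is shown to be optimal for each individual system. We then drop all spectral assumptions (Theorem~\ref{thm:free}). We prove that the selection rule of~\cite{BPS} is necessary for generic switching functions, and we give a correct version of the non-perturbative statement recalled above. Examples show that our hypotheses and exceptions are needed (Proposition~\ref{prop:examples}).

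\section{Statement of the results}

\subsection{Spectral setting}

Let $H_0$ be self-adjoint on a domain $D$ in a separable Hilbert space $\cH$, whose scalar product is linear in the second argument. Let $V$ be symmetric and $H_0$-bounded, with relative bound less than~$1$. The operators
\[
H(\lambda)=H_0+\lambda V,\qquad 0\le\lambda\le1,
\]
are self-adjoint on $D$, and their graph norms are uniformly equivalent to the graph norm $\|\cdot\|_D$ of $H_0$. We fix an eigenvalue of $H_0$ and shift it to $0$. We write $\cE_0=\ker H_0$, and $\cP_0$ for the orthogonal projector onto $\cE_0$. Notice that $V\cP_0$ is bounded. These are the only standing assumptions.

\begin{definition}[Branches]
A \emph{branch} is an absolutely continuous curve $\phi:[0,1]\to\cH$ of unit eigenvectors, $H(\lambda)\phi(\lambda)=E(\lambda)\phi(\lambda)$, such that $E(0)=0$ and
\[
\phi'(\lambda)\perp\ker L(\lambda)\quad\text{for a.e. }\lambda,
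\qquad\text{where } L(\lambda)=H(\lambda)-E(\lambda).
\]
It is \emph{discrete} if $E(\lambda)\in\sigma_{\rm disc}(H(\lambda))$ for all $\lambda\in[0,1]$.
\end{definition}

If the projector onto $\ker L(\lambda)$ agrees almost everywhere with a strongly $\mathrm C^1$ family of projectors $P(\lambda)$, branches are obtained by Kato's parallel transport $\phi'=[P',P]\phi$ with $\phi(0)\in\Ran P(0)$~\cite{Kato50}. This covers the situations of~\cite{NR,BPS,Schmid}. In general $E(\lambda)$ may be embedded and infinitely degenerate, and no regularity of its eigenprojector is required.

A discrete branch may meet other eigenvalues. We recall Rellich's theorem~\cite[Sections~II.6 and~VII.3]{Kato}. Near any $\lambda_0\in[0,1]$ there are distinct analytic functions $\mu_0,\dots,\mu_r$, equal to $E(\lambda_0)$ at $\lambda_0$, and mutually orthogonal analytic finite rank projectors $\Pi_0,\dots,\Pi_r$, such that $H\Pi_k=\mu_k\Pi_k$ and such that $H(\lambda)$ has no spectrum close to $E(\lambda_0)$ on the range of $Q=1-\sum_k\Pi_k$. We check in Section~\ref{sec:prelim} that $\phi$ is analytic and that, after relabelling, $E=\mu_0$.

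\begin{definition}[Contacts and exponent]
Each triple $(\lambda_0,\mu_k,\Pi_k)$ with $k\ge1$ is a \emph{contact} of the discrete branch $\phi$. We associate with it the order $p\ge1$ of the zero of $\mu_k-E$ at $\lambda_0$, and the order $q\in\{0,1,\dots,\infty\}$ of the zero of $\Pi_k\phi'$ at $\lambda_0$. The \emph{exponent} of the branch is
\begin{equation}\label{eq:gamma}
\gamma=\min\Big\{1,\ \min_{\rm contacts}\frac{q+1}{p+1}\Big\}.
\end{equation}
\end{definition}

By compactness there are finitely many contacts. For comparison, we record the spectral hypotheses of~\cite{BPS}. They are used only where they are mentioned.

\begin{assumption}[Isolated and fully split level]\label{ass:BPS}
The eigenvalue $0$ has finite multiplicity $N$. The eigenvalues $E_1(\lambda),\dots,E_N(\lambda)$ issued from it stay separated from the rest of the spectrum on $[0,1]$, and are pairwise distinct on $(0,1]$. The operator $\cP_0V\cP_0$ on $\cE_0$ has simple eigenvalues $\alpha_j$, with unit eigenvectors $\psi_j$.
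\end{assumption}

In this case the eigenprojectors $P_j(\lambda)$ extend analytically to $\lambda=0$, and each $\psi_j$ is the initial point of a discrete branch $\phi_j$ with energy $E_j$.

\subsection{Switching functions}

\begin{definition}
The class $\cF_1$ consists of the non-decreasing, absolutely continuous, integrable functions $f:(-\infty,0]\to[0,1]$ with $f(0)=1$. The class $\cF_2$ consists of those $f\in\cF_1$ for which $f'$ is absolutely continuous and $f''\in\mathrm L^1$.
\end{definition}

The switching functions of~\cite{BPS} form the class $\cF_2\cap\mathrm C^2$. We endow it with the topology of convergence in $\mathrm W^{2,1}$ and in $\mathrm C^2$ on compact intervals, and we endow $\cF_1$ with the $\mathrm W^{1,1}$ norm. Both spaces are completely metrizable.

Let $U^\eps(t,s)$ be the propagator of the equation $\ri\eps\,\partial_tu=H(f(t))u$. For a unit vector $\psi\in\cE_0$ we set
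\[
u^\eps(t)=\lim_{s\to-\infty}U^\eps(t,s)\psi,
\qquad
\Psi^\eps=\frac{u^\eps(0)}{\la\psi,u^\eps(0)\ra}.
\]
Since $H_0\psi=0$, the vector $u^\eps(0)$ is the interaction picture state $U^\eps_{\rm int}(0,-\infty)\psi$, and $\Psi^\eps$ is the Gell-Mann and Low ratio. We say that \emph{the limit exists} if $\Psi^\eps$ is defined for small $\eps$ and converges in norm as $\eps\to0$. The ratio \emph{at coupling $g\in(0,1]$}, obtained by replacing $V$ with $gV$, is denoted by $\Psi^\eps_g$.

\subsection{Main results}

The first result identifies the admissible initial states.

\begin{theorem}\label{thm:states}
Let $f\in\cF_1$, and let $\psi=\sum_jc_j\phi_j(0)$ be a unit vector, where the $\phi_j$ are finitely or countably many branches with orthonormal initial points and all $c_j\ne0$. Then the numbers $\theta_j=\int_{-\infty}^0E_j(f(t))\,dt$ are finite, the vectors $\phi_j(1)$ are orthonormal, and
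\begin{equation}\label{eq:asympt}
u^\eps(0)=\sum_jc_j\,\rme^{-\ri\theta_j/\eps}\phi_j(1)+o(1).
\end{equation}
Put $\Phi=\sum_jc_j\phi_j(1)$. The limit exists if and only if all the $\theta_j$ are equal and $\la\psi,\Phi\ra\ne0$. It is then $\Phi/\la\psi,\Phi\ra$, and it is an eigenvector of $H_0+V$ if and only if all the $E_j(1)$ are equal.
\end{theorem}

For a single branch, this is the Gell-Mann and Low formula. For several branches, it yields a converse to the main theorem of~\cite{BPS}.

\begin{corollary}\label{cor}
Let $f\in\cF_1$ and let $\psi\in\cE_0$ be a unit vector.
\begin{enumerate}[(i)]
\item Under Assumption~\ref{ass:BPS}, the limit exists if and only if $\psi$ is a multiple of some $\psi_j$ with $\|P_j(1)-P_j(0)\|<1$.
\item Assume only that $\cE_0$ has an orthonormal basis of initial points of discrete branches, as is the case whenever $H_0$ has compact resolvent. Write $\cE_0=\bigoplus_m\cE_{0,m}$ by grouping the branches which have the same energy function. For all but finitely many $g\in(0,1]$, the limit at coupling $g$ exists if and only if $\psi$ lies in one of the spaces $\cE_{0,m}$.
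\end{enumerate}
\end{corollary}

We turn to the rate. A constant branch gives $\Psi^\eps=\psi$, so we leave this case aside.

\begin{theorem}\label{thm:rate}
Let $\phi$ be a non-constant discrete branch with exponent $\gamma$. Let $\psi=\phi(0)$, assume that $\la\psi,\phi(1)\ra\neq0$, and put $\Psi=\phi(1)/\la\psi,\phi(1)\ra$.
\begin{enumerate}[(i)]
\item There are $C,c>0$ such that, for all $f\in\cF_2$ and all $\eps$ with $\eps\|f''\|_{\mathrm L^1}\le c$,
\[
\|\Psi^\eps-\Psi\|\le C\big(\eps\|f''\|_{\mathrm L^1}\big)^\gamma .
\]
\item For every positive function $r(\eps)=o(\eps^\gamma)$ there is $f\in\cF_2$ such that
\[
\limsup_{\eps\to0}\frac{\|\Psi^\eps-\Psi\|}{r(\eps)}=+\infty.
\]
One can take $f\in\mathrm C^\infty$ if $\gamma=1$, or if the minimum in~\eqref{eq:gamma} is attained by a contact at $\lambda_0=0$.
\item Let Assumption~\ref{ass:BPS} hold, and let $R_0$ be the reduced resolvent of $H_0$ at $0$. Then $\gamma=1$ if $\psi$ is an eigenvector of $\cP_0VR_0V\cP_0$, and $\gamma=1/2$ otherwise. In both cases, the choice $f(t)=\rme^t$ gives
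\[
0<\limsup_{\eps\to0}\ \eps^{-1}\|\Psi^\eps-\Psi\|<+\infty .
\]
\end{enumerate}
\end{theorem}

Under Assumption~\ref{ass:BPS} all contacts are at $\lambda_0=0$, so the exponent is optimal within the class of switching functions used in~\cite{BPS}. If all contacts have order at most $p$, then $\gamma\ge1/(p+1)$, to be compared with $1/(2p+1)$.

In the next theorem nothing is assumed about the spectrum of $H(\lambda)$, and no branch is supposed to exist.

\begin{theorem}\label{thm:free}
Let $\psi\in\cE_0$ be any unit vector.
\begin{enumerate}[(i)]
\item Let $f(t)=\rme^t$. For all $g\in(0,1]$ outside a countable set, if $\Psi^\eps_g$ converges, even only weakly, then its limit $\Psi_g$ is an eigenvector of $H_0+gV$, with eigenvalue $g\la V\psi,\Psi_g\ra$.
\item If $\psi$ is not an eigenvector of $\cP_0V\cP_0$, the set of $f\in\cF_2\cap\mathrm C^2$ for which the limit exists is meagre.
\item If the limit exists for all $g\in(0,1]$ and all $f\in\cF_1$, then $\psi$ is the initial point of a continuous curve of unit eigenvectors of $H(\lambda)$, $0\le\lambda\le1$.
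\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:examples}
In (i)--(iii), the switching function is $f(t)=\rme^t$.
\begin{enumerate}[(i)]
\item There are $3\times3$ matrices $H_0,V$ and $\psi\in\cE_0$ for which the limit exists and is not an eigenvector of $H_0+V$.
\item There are bounded $H_0,V$ and $\psi\in\cE_0$ for which this happens at infinitely many couplings $g\in(0,1]$.
\item There are bounded $H_0,V$ such that $0$ is a simple eigenvalue of every $H(\lambda)$, with a unit eigenvector which is H\"older continuous of every order less than $1$ and never orthogonal to its initial value $\psi$, and for which the limit does not exist.
\item There is a system satisfying Assumption~\ref{ass:BPS}, with $N=1$ and $\|P_1(1)-P_1(0)\|<1$, for which the limit does not exist for some continuous, non-decreasing, compactly supported switching function.
\end{enumerate}
\end{proposition}

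Thus ``countable'' cannot be replaced by ``finite'' in Theorem~\ref{thm:free}(i). In Theorem~\ref{thm:states}, absolute continuity cannot be replaced by continuity, either for $f$ or for the branches. Some continuous curve of eigenvectors is necessary, in the sense of Theorem~\ref{thm:free}(iii). We do not characterize the curves which are continuous, but not absolutely continuous, and along which the formula holds.

\medskip

The proofs are arranged as follows:
\begin{enumerate}[(i)]
\item the error along a branch is written as an oscillatory integral (Section~\ref{sec:prelim});
\item an average over microscopic times shows that this integral vanishes, which leads to Theorem~\ref{thm:states} (Section~\ref{sec:states});
\item an integration by parts bounds it from above, and short random pauses in the switching give the lower bound (Section~\ref{sec:rate});
\item Theorem~\ref{thm:free} follows by comparing nearby couplings, or nearby switching functions, at the same value of $\eps$ (Section~\ref{sec:free}).
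\end{enumerate}
The examples are built in Section~\ref{sec:examples}.

\section{Proofs}

We fix a smooth non-decreasing function $\zeta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For unit vectors $x,y$ we set
\[
d(x,y)=\big\|\,|x\ra\la x|-|y\ra\la y|\,\big\|=\operatorname{dist}(x,\C y).
\]
This is a unitarily invariant distance between complex lines.

\subsection{Propagators and branches}\label{sec:prelim}

\paragraph{Propagators.}
We use the following consequence of Kato's theorem~\cite{Kato53}. If $f$ is continuous, of bounded variation and with values in $[0,1]$, there is a unique strongly continuous unitary propagator $U^\eps=U_f^\eps$ which preserves $D$ and satisfies, in integrated form,
\[
\ri\eps\,\partial_tU^\eps(t,s)x=H(f(t))U^\eps(t,s)x,
\qquad
\ri\eps\,\partial_sU^\eps(t,s)x=-U^\eps(t,s)H(f(s))x
\]
for $x\in D$. It is the strong limit of the propagators of step approximations of $f$. Since $\|(H(\lambda)+\ri)(H(\lambda')+\ri)^{-1}\|\le1+C|\lambda-\lambda'|$, it obeys $\|U^\eps(t,s)x\|_D\le C\|x\|_D$, where $C$ depends only on $H_0$, $V$ and the total variation of $f$. Duhamel's formula then gives
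\begin{equation}\label{eq:duhamel}
\|U_f^\eps(t,s)x-U_h^\eps(t,s)x\|\le\frac C\eps\,\|x\|_D\int_s^t|f-h| .
\end{equation}
Taking $h$ constant, we get for $s\ge0$
\begin{equation}\label{eq:freeze}
U^\eps(t',t'-\eps s)\to\rme^{-\ri sH(f(t))}\quad\text{strongly, as }\eps\to0\text{ and }t'\to t.
\end{equation}
The adjoints converge strongly as well, since all these operators are unitary.

For $\psi\in\cE_0$ and $f$ integrable, the limit defining $u^\eps(t)$ exists, and
\begin{equation}\label{eq:cook}
u^\eps(t)=\psi-\frac\ri\eps\int_{-\infty}^tf(s)\,U^\eps(t,s)V\psi\,ds.
\end{equation}
By~\eqref{eq:duhamel}, at fixed $\eps$ the vector $u^\eps(0)$ depends continuously on $f\in\cF_1$ for the $\mathrm L^1$ norm. Finally, if $y$ is absolutely continuous in $\cH$ and locally bounded in $D$, then $s\mapsto U^\eps(t,s)y(s)$ is locally absolutely continuous, with
\begin{equation}\label{eq:product}
\partial_s\big(U^\eps(t,s)y(s)\big)=U^\eps(t,s)\Big(y'(s)+\frac\ri\eps H(f(s))y(s)\Big).
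\end{equation}

\paragraph{The error along a branch.}
The energy of a branch is continuous, because $(E-\ri)^{-1}=\la\phi,(H-\ri)^{-1}\phi\ra$ is continuous. Hence $\phi$ is bounded in $D$. Moreover,
\begin{equation}\label{eq:shift}
E(\lambda)\la x,\phi(\lambda)\ra=\lambda\la Vx,\phi(\lambda)\ra,\qquad x\in\cE_0.
\end{equation}
The choice $x=\phi(0)$ shows that $E(\lambda)/\lambda$ has a limit at $0$, so that $E\circ f$ is integrable. For general $x$, it then follows that $\phi(0)$ is an eigenvector of $\cP_0V\cP_0$, with eigenvalue $E'(0)$. Define
\[
T^\eps(t,s)=\exp\Big(\frac\ri\eps\int_s^tE(f(\tau))\,d\tau\Big)U^\eps(t,s),
\qquad
v^\eps(t)=\lim_{s\to-\infty}T^\eps(t,s)\phi(0).
\]
The propagator $T^\eps$ is generated by $L(f(t))$. Since $f$ is monotone and absolutely continuous, $\phi\circ f$ is absolutely continuous. Its derivative $\phi'(f)f'$, read as $0$ where $f'=0$, is integrable. From~\eqref{eq:product} and $L\phi=0$ we obtain
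\begin{equation}\label{eq:error}
\phi(f(t))-v^\eps(t)=\int_{-\infty}^tT^\eps(t,s)\,\phi'(f(s))f'(s)\,ds.
\end{equation}

\paragraph{Discrete branches.}
Let $\phi$ be discrete. On a punctured neighbourhood of $\lambda_0$ the numbers $\mu_k(\lambda)$ are distinct, and $E(\lambda)$ is one of them. The continuous functions $\|\Pi_k\phi\|$ therefore take only the values $0$ and $1$, and are constant near $\lambda_0$. After relabelling, $E=\mu_0$ and $\Pi_0\phi=\phi$. The local projectors $\Pi_0$ patch into an analytic family $P(\lambda)$, which projects onto $\ker L(\lambda)$ away from the contacts. Differentiating $\phi=P\phi$ gives $\phi'=P'\phi$ almost everywhere, so $\phi$ is analytic on $[0,1]$.

Away from the contacts, the equations $L\chi=\phi'$, $P\chi=0$ have a unique solution, which is given locally by
\begin{equation}\label{eq:chi}
\chi=(L|_{\Ran Q})^{-1}Q\phi'+\sum_{k\ge1}\frac{\Pi_k\phi'}{\mu_k-E}.
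\end{equation}
The first term is analytic. A contact contributes an analytic term if $q\ge p$, and a pole of order $p-q$ otherwise.

\subsection{Characterization of the admissible states}\label{sec:states}

The following lemma is a convenient form of the adiabatic theorem without a gap~\cite{AE,Bornemann,Teufel}. We prove it by standard ergodic averaging.

\begin{lemma}\label{lem:average}
Let $T^\eps(t,s)$, $s\le t\le0$, be strongly continuous unitary propagators. Assume that there are self-adjoint operators $\Lambda(t)$ such that $T^\eps(t,t-\eps s)\to\rme^{-\ri s\Lambda(t)}$ strongly for all $t\le0$ and $s\ge0$. If $\xi\in\mathrm L^1((-\infty,0];\cH)$ and $\xi(t)\perp\ker\Lambda(t)$ almost everywhere, then
\[
J^\eps:=\int_{-\infty}^0T^\eps(0,t)\xi(t)\,dt\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Extend $\xi$ by zero and fix $S>0$. Replacing $T^\eps(0,t)$ by $T^\eps(0,t-\eps s)$ changes $J^\eps$ by at most $\|\xi(\cdot+\eps s)-\xi\|_{\mathrm L^1}$, which tends to $0$ uniformly for $s\in[0,S]$. We average over $s$, factor out the unitary $T^\eps(0,t)$, and use dominated convergence:
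\[
\limsup_{\eps\to0}\|J^\eps\|\le\int_{-\infty}^0\Big\|\frac1S\int_0^S\rme^{-\ri s\Lambda(t)}\xi(t)\,ds\Big\|\,dt.
\]
The right-hand side tends to $0$ as $S\to\infty$, by the mean ergodic theorem and dominated convergence.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:states}.}
By the change of variables formula, $f'=0$ almost everywhere on the preimage of a null set. Hence $\phi_j'(f)f'\perp\ker L_j(f)$ almost everywhere. Lemma~\ref{lem:average}, together with~\eqref{eq:freeze} and~\eqref{eq:error}, gives
\[
\rme^{\ri\theta_j/\eps}\,U^\eps(0,-\infty)\phi_j(0)\longrightarrow\phi_j(1).
\]
Since $U^\eps(0,-\infty)$ is isometric on $\cE_0$, the $\phi_j(1)$ are orthonormal, and~\eqref{eq:asympt} follows by truncating the sum. If the $\theta_j$ are equal and $\la\psi,\Phi\ra\ne0$, the common phase cancels and $\Psi^\eps\to\Phi/\la\psi,\Phi\ra$.

Conversely, suppose that the limit exists, and let $m_\eps=\la\psi,u^\eps(0)\ra$. Then $|m_\eps|=\|\Psi^\eps\|^{-1}$ has a positive limit. The numbers
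\[
\la\phi_j(1),\Psi^\eps\ra=c_j\,\rme^{-\ri\theta_j/\eps}/m_\eps+o(1)
\]
therefore have non-zero limits. Taking quotients, we see that $\rme^{\ri(\theta_j-\theta_k)/\eps}$ converges, which forces $\theta_j=\theta_k$. Then $|\la\psi,\Phi\ra|=\lim|m_\eps|>0$. The last assertion holds because the $\phi_j(1)$ are orthonormal eigenvectors and no $c_j$ vanishes. \qed

\paragraph{Proof of Corollary~\ref{cor}.}
(i) For $j\ne k$ the function $E_j-E_k$ has a strict constant sign on $(0,1]$, so $\theta_j\ne\theta_k$. Besides, $\|P_j(1)-P_j(0)\|=d(\phi_j(1),\psi_j)$ is less than $1$ exactly when $\la\psi_j,\phi_j(1)\ra\ne0$.

(ii) At coupling $g$ the branches are $\phi_j(g\lambda)$, and $\theta_j(g)=\int E_j(gf(t))\,dt$. This function is analytic near $[0,1]$, since $E_j$ is holomorphic with $|E_j(z)|\le C|z|$ on a convex neighbourhood of $[0,1]$. If $E_j-E_k$ has leading term $a\lambda^n$ at $0$, then $\theta_j-\theta_k$ has leading term $ag^n\int f^n$, and so it has finitely many zeros in $[0,1]$. The overlap $\sum_jc_j\la\psi,\phi_j(g)\ra$ is analytic and equal to $1$ at $g=0$, so it also has finitely many zeros. Theorem~\ref{thm:states} gives the claim at all other couplings. \qed

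\subsection{Rate of convergence}\label{sec:rate}

We now prove Theorem~\ref{thm:rate}. Since $\Psi^\eps$ is a multiple of $v^\eps(0)$ of norm at least~$1$,
\begin{equation}\label{eq:compare}
d(v^\eps(0),\phi(1))\le\|\Psi^\eps-\Psi\|\le C\|v^\eps(0)-\phi(1)\|
\end{equation}
as soon as $\|v^\eps(0)-\phi(1)\|\le|\la\psi,\phi(1)\ra|/2$.

\subsubsection{Upper bound}

For $y$ as in~\eqref{eq:product}, with $y'$ and $L(f)y$ integrable,
\begin{equation}\label{eq:parts}
\int_{-\infty}^tT^\eps(t,s)L(f(s))y(s)\,ds
=-\ri\eps\Big[T^\eps(t,s)y(s)\Big]_{s=-\infty}^{s=t}+\ri\eps\int_{-\infty}^tT^\eps(t,s)y'(s)\,ds.
\end{equation}
Let $f\in\cF_2$ and $\bar\eps=\eps\|f''\|_{\mathrm L^1}\le1$. As $f'(-\infty)=0$, we have $\|f'\|_\infty\le\|f''\|_{\mathrm L^1}$. If $X:[0,1]\to\cH$ is $\mathrm C^1$ and bounded in $D$, the choice $y=f'X(f)$ therefore gives
\begin{equation}\label{eq:regular}
\Big\|\int_{-\infty}^tT^\eps(t,s)(LX)(f(s))f'(s)\,ds\Big\|\le\bar\eps\,\big(2\|X\|_\infty+\|X'\|_{\mathrm L^1}\big).
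\end{equation}

By~\eqref{eq:chi} and a smooth partition of unity, $\phi'$ is a finite sum of terms $LX$ of two kinds. For the first kind $X$ is smooth on $[0,1]$, and the contribution to~\eqref{eq:error} is $O(\bar\eps)$. The second kind comes from a contact with $q<p$. Then $X$ is smooth away from $\lambda_0$ and, with $\rho=|\lambda-\lambda_0|$,
\[
\|LX\|\le C\rho^q,\qquad\|X\|+\rho\|X'\|\le C\rho^{q-p}.
\]
For $0<\delta\le1$, put $X_\delta=\zeta(\rho/\delta-1)X$. Then
\[
\|L(X-X_\delta)\|_{\mathrm L^1}\le C\delta^{q+1},\qquad\|X_\delta\|_\infty+\|X_\delta'\|_{\mathrm L^1}\le C\delta^{q-p}.
\]
By~\eqref{eq:regular}, the contribution to~\eqref{eq:error} is at most $C(\delta^{q+1}+\bar\eps\delta^{q-p})$. Choosing $\delta=\bar\eps^{1/(p+1)}$ for each such term, we conclude that
\begin{equation}\label{eq:upper}
\sup_{t\le0}\|v^\eps(t)-\phi(f(t))\|\le C\bar\eps^{\,\gamma},
\end{equation}
with $C$ independent of $f$. In view of~\eqref{eq:compare}, this proves~(i).

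\subsubsection{Lower bound when $\gamma<1$}

Let $(\lambda_0,\mu,\Pi)$ be a contact with $(q+1)/(p+1)=\gamma$, and let $G=\mu-E$. Normalizing $(\lambda-\lambda_0)^{-q}\Pi\phi'$, we get near $\lambda_0$ a smooth unit vector $\eta(\lambda)$ with $L\eta=G\eta$ and $\eta\perp\phi$. The function $b=\la\eta,\phi'\ra=-\la\eta',\phi\ra$ is real and vanishes at $\lambda_0$ exactly to order $q$.

We use a switching function with infinitely many small ramps. The $n$-th ramp causes a transition to $\eta$ when $\eps$ has a suitable value $\eps_n$. Random pauses prevent the rest of the evolution from cancelling this transition.

\paragraph{Construction of the switching function.}
Choose $\sigma=\pm1$ such that $\lambda_0+\sigma\delta\in(0,1)$ for small $\delta>0$. Choose successively small positive numbers $\delta_n$, $n\ge1$, such that
\begin{equation}\label{eq:deltan}
\delta_n\le8^{-n},\qquad\delta_{n+1}<\frac{\delta_n}2,\qquad r(\eps_n)\le\frac{\delta_n^{q+1}}n,\qquad\text{where }\eps_n=4^n\delta_n^{p+1}.
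\end{equation}
This is possible because $\eps_n^\gamma=4^{n\gamma}\delta_n^{q+1}$ and $r(\eps)=o(\eps^\gamma)$. Let $I_n$ be the interval with endpoints $\lambda_0+\sigma\delta_n$ and $\lambda_0+2\sigma\delta_n$, and let $J_n$ be the interval between $I_n$ and $I_{n+1}$. What is left of $[0,1]\setminus\{\lambda_0\}$ consists of at most two intervals.

The function $f$ runs through all these intervals in increasing order, crosses each of them by an affine copy of $\zeta|_{[0,1]}$, and reaches $1$ at time $0$. The crossing times are:
\begin{itemize}
\item $2^n\delta_n$ for $I_n$;
\item $2^n\delta_n$ for $J_n$ if $\lambda_0>0$, and $1$ for $J_n$ if $\lambda_0=0$;
\item $1$ for the remaining intervals.
\end{itemize}
In addition, at each endpoint $\lambda$ of each $I_n$ we insert, independently and with probability $1/2$, a pause during which $f=\lambda$. Its length is $\pi\eps_n/|G(\lambda)|=O(2^{-n})$.

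The ramps across $I_n$ and $J_n$ contribute $O(2^{-n})$ to $\|f''\|_{\mathrm L^1}$. Hence $f'$ is a sum of smooth bumps which converges in $\mathrm W^{1,1}$, and $\|f''\|_{\mathrm L^1}$ is bounded independently of the pauses. If $\lambda_0>0$ the total duration is finite, and we set $f=0$ at earlier times. If $\lambda_0=0$ the ramps accumulate only at $-\infty$, so $f$ is $\mathrm C^\infty$, and it is integrable since $\sum\delta_n<\infty$. In both cases $f\in\cF_2$.

\paragraph{Transition across one ramp.}
Take $n$ large and $\eps=\eps_n$. Fix all the random choices except the two attached to $I_n$, and suppose first that these two pauses are absent. Let $[t_1,t_2]$ be the time spent in $I_n$, and let $a(t)=\la\eta(f(t)),v^\eps(t)\ra$. By~\eqref{eq:product},
\[
a'=-\frac\ri\eps G(f)\,a-b(f)f'+f'\la\eta'(f),v^\eps-\phi(f)\ra .
\]
The phase accumulated on the ramp is small:
\[
\frac1\eps\int_{t_1}^{t_2}|G(f)|\le C\,\frac{2^n\delta_n^{p+1}}{\eps_n}=C2^{-n}.
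\]
On $I_n$ the function $b$ has constant sign, and $|\int_{I_n}b|\ge c\delta_n^{q+1}$. By~\eqref{eq:upper}, the last term in the equation has $\mathrm L^1$ norm at most $C\delta_n\eps_n^\gamma\le C2^{-n}\delta_n^{q+1}$. Variation of constants thus gives, for large $n$ and with constants independent of the random choices,
\begin{equation}\label{eq:jump}
|a(t_1)|+|a(t_2)|\ge c\,\delta_n^{q+1}.
\end{equation}

\paragraph{Effect of a pause.}
Now insert only the pause at $t_i$, where $i\in\{1,2\}$ maximizes $|a(t_i)|$. The earlier part of $f$ is merely translated. With $x=v^\eps(t_i)$, the final state therefore changes from $T^\eps(0,t_i)x$ to $T^\eps(0,t_i)Wx$, where $W=\exp(-\ri\pi L/|G|)$ and all functions of $\lambda$ are evaluated at $f(t_i)$. We have $W\phi=\phi$ and $W\eta=-\eta$. The matrix element between $\eta$ and $\phi$ gives
\[
d(x,Wx)\ge\big|\la\eta,x\ra\la x,\phi\ra-\la\eta,Wx\ra\la Wx,\phi\ra\big|=2|a(t_i)|\,|\la x,\phi\ra|\ge|a(t_i)|,
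\]
where the last step uses~\eqref{eq:upper}. By~\eqref{eq:jump} and the triangle inequality, one of the two final states is at distance at least $c\delta_n^{q+1}/4$ from $\phi(1)$.

Consequently the event $\{d(v^{\eps_n}(0),\phi(1))\ge c\delta_n^{q+1}/4\}$ has probability at least $1/4$ for all large~$n$. It is measurable by~\eqref{eq:duhamel}, since a pause changes $f$ in $\mathrm L^1$ by at most its length and the lengths are summable. By Fatou's lemma, infinitely many of these events occur with probability at least $1/4$. For any such outcome, \eqref{eq:compare} and~\eqref{eq:deltan} give $\|\Psi^{\eps_n}-\Psi\|\ge cn\,r(\eps_n)/4$ for infinitely many $n$. This proves~(ii) when $\gamma<1$.

\subsubsection{The fully split level and the exponential switching}

\paragraph{Value of the exponent.}
Under Assumption~\ref{ass:BPS} we may take $\psi=\psi_j$. The contacts are at $\lambda_0=0$, are indexed by $k\ne j$, and have $p=1$. Differentiating $\la L(\lambda)x,\phi(\lambda)\ra=0$ for $x\in D$ gives
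\begin{equation}\label{eq:first}
L\phi'=(E'-V)\phi .
\end{equation}
In particular $(1-\cP_0)\phi'(0)=-R_0V\psi_j$. The terms of order $\lambda^2$ in~\eqref{eq:shift}, with $x=\psi_k$, then yield the usual formula of degenerate perturbation theory,
\[
(\alpha_k-\alpha_j)\la\psi_k,\phi'(0)\ra=\la\psi_k,VR_0V\psi_j\ra .
\]
So some contact has $q=0$ exactly when $\psi_j$ is not an eigenvector of $\cP_0VR_0V\cP_0$. This gives the stated values of $\gamma$.

\paragraph{Exact order for $f(t)=\rme^t$.}
Suppose that $\gamma=1$ or that Assumption~\ref{ass:BPS} holds. We show that the error is $O(\eps)$ and not $o(\eps)$, which completes the proofs of~(ii) and~(iii).

By~\eqref{eq:chi}, $\lambda\chi(\lambda)$ is analytic on $[0,1]$. Its value $y_0$ at $0$ vanishes if $\gamma=1$, and has the form $\sum_{k\ne j}b_k\psi_k$ otherwise. Formulas~\eqref{eq:error} and~\eqref{eq:parts}, with $y(s)=\rme^s\chi(\rme^s)$, give
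\[
\phi(1)-v^\eps(0)=-\ri\eps\Big(\chi(1)-T^\eps(0,-\infty)y_0-\int_{-\infty}^0T^\eps(0,s)y'(s)\,ds\Big)=O(\eps).
\]
Apply $1-P(1)$, and split $y'=(1-P(f))y'+P(f)y'$. The first part contributes $o(1)$ to the integral, by Lemma~\ref{lem:average}. For the second part, fix $s$ and transport $P(f(s))y'(s)$ by the equation $x'=[P',P]x$. Formula~\eqref{eq:product} on $[s,0]$ and Lemma~\ref{lem:average} show that $T^\eps(0,s)P(f(s))y'(s)$ converges to $x(1)\in\Ran P(1)$. By dominated convergence, this part also contributes $o(1)$. Using Theorem~\ref{thm:states} for the $\psi_k$, we find
\[
\eps^{-1}\|(1-P(1))v^\eps(0)\|=\Big\|\chi(1)-\sum_{k\ne j}b_k\,\rme^{\ri(\theta_j-\theta_k)/\eps}\phi_k(1)\Big\|+o(1),
\]
the sum being absent if $\gamma=1$. Since $\theta_k\ne\theta_j$, the vector on the right has mean value $\chi(1)$ as a function of $1/\eps$. By~\eqref{eq:compare}, $\limsup\eps^{-1}\|\Psi^\eps-\Psi\|\ge\|\chi(1)\|$.

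Suppose that $\chi(1)=0$. Then $\phi'(1)=0$, and by~\eqref{eq:first} the vector $\phi(1)$ is an eigenvector of $V$, hence of every $H(\lambda)$. For $\lambda$ near $1$ it is not orthogonal to $\phi(\lambda)$, so it lies in $\ker L(\lambda)$ and is orthogonal to $\phi'(\lambda)$. Thus $\la\phi(1),\phi(\lambda)\ra=1$ near $1$, and $\phi$ is constant by analyticity. This was excluded. \qed

\subsection{Results without spectral assumptions}\label{sec:free}

\subsubsection{Proof of Theorem~\ref{thm:free}(i)}

For $f(t)=\rme^t$ a change of coupling is a translation in time, a fact also used in~\cite{Molinari}. Namely,
\[
\Psi^\eps_g=\Psi^\eps(t):=\frac{u^\eps(t)}{\la\psi,u^\eps(t)\ra},\qquad t=\log g.
\]
Let $x$ range over a countable dense subset of $\cH$, let $B$ range over the closed discs of $\C$ with rational centre and radius, and let $m\ge1$ be an integer. Denote by $S(x,B,m)$ the set of $t\le0$ such that, for all $\eps\le1/m$, $\Psi^\eps(t)$ is defined and $\la x,\Psi^\eps(t)\ra\in B$. A subset of $\R$ has only countably many points which are isolated from the right. Let $Z$ be the countable set of all such points of all the sets $S(x,B,m)$.

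Let $t\notin Z$, put $H=H(\rme^t)$, and suppose that $\Psi^\eps(t)$ converges weakly to $\Psi$. Then $\la\psi,\Psi\ra=1$, so that
\[
\Psi^{(s)}=\frac{\rme^{-\ri sH}\Psi}{\la\psi,\rme^{-\ri sH}\Psi\ra}
\]
is defined for small $s>0$. Fix such an $s$, a vector $x$, and a disc $B$ which contains $\la x,\Psi\ra$ in its interior. Then $t\in S(x,B,m)$ for some $m$. Since $t\notin Z$, there are points $t_n>t$ of $S(x,B,m)$ with $t_n\to t$. We choose
\[
\eps_n=\frac{t_n-t}s .
\]
The sequence $\Psi^{\eps_n}(t)$ converges weakly, hence is bounded. By~\eqref{eq:freeze} for the adjoints, the vectors $U^{\eps_n}(t_n,t)\Psi^{\eps_n}(t)$ converge weakly to $\rme^{-\ri sH}\Psi$. Dividing by their overlap with $\psi$, we see that $\Psi^{\eps_n}(t_n)$ converges weakly to $\Psi^{(s)}$. As $\eps_n\le1/m$ for large $n$, it follows that $\la x,\Psi^{(s)}\ra\in B$.

Shrinking $B$ and varying $x$ gives $\Psi^{(s)}=\Psi$. The line $\C\Psi$ is thus invariant under the group $\rme^{-\ri sH}$, so $\Psi$ is an eigenvector of $H$. The eigenvalue is $\la\psi,H\Psi\ra=g\la V\psi,\Psi\ra$. \qed

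\subsubsection{Proof of Theorem~\ref{thm:free}(ii) and (iii)}

\paragraph{Local uniformity in the switching function.}
We use the classical category argument of Osgood and Baire. Let $\cF$ be either $\cF_1$ or $\cF_2\cap\mathrm C^2$. For $\delta>0$, the sets
\[
F_m(\delta)=\big\{f\in\cF:\ d\big(u_f^\eps(0),u_f^{1/m}(0)\big)\le\delta/3\ \text{ for all }\eps\le1/m\big\}
\]
are closed, and their union over $m$ contains every $f$ for which the limit exists. The map $f\mapsto u_f^{1/m}(0)$ is continuous. Hence every interior point of $F_m(\delta)$ has an open neighbourhood $\mathcal N$ such that
\begin{equation}\label{eq:uniform}
d\big(u_h^\eps(0),u_k^\eps(0)\big)\le\delta\qquad\text{for all }h,k\in\mathcal N\text{ and }\eps\le1/m.
\end{equation}

\paragraph{Proof of (ii).}
Suppose that the limit exists on a non-meagre subset of $\cF_2\cap\mathrm C^2$, and fix $\delta,s>0$. Some $F_m(\delta)$ has an interior point, so~\eqref{eq:uniform} holds on a non-empty open set $\mathcal N$. Since $f\,\zeta(\cdot+R)\to f$ as $R\to\infty$, there is $h\in\mathcal N$ which vanishes on some half-line $(-\infty,-R]$.

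Let $\beta:\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ near $-\infty$ and to $1$ on $[0,+\infty)$, with $\int_{-\infty}^0\beta=s$. For $0<\kappa<1$, we add a long and low tail to $h$:
\[
h_\kappa(t)=(1-\kappa)h(t)+\kappa\,\beta\Big(\frac{\kappa(t+R)}\eps\Big).
\]
This function is in $\cF_2\cap\mathrm C^2$, and $\|h_\kappa-h\|_{\mathrm L^1}\le\eps s+\kappa R$. At fixed $\eps$, all the other seminorms of $h_\kappa-h$ tend to $0$ with $\kappa$. We can therefore fix $\eps\le1/m$ such that $h_\kappa\in\mathcal N$ for all small $\kappa$.

For $t\le-R$, in the variable $\tau=\kappa(t+R)/\eps$, the evolution associated with $h_\kappa$ reads $\ri\kappa\,\partial_\tau u=(H_0+\kappa\beta(\tau)V)u$. By~\eqref{eq:duhamel}, its propagator $T^\kappa$ satisfies the hypothesis of Lemma~\ref{lem:average}, with small parameter $\kappa$ and $\Lambda=H_0$. Put $V_0=\cP_0V\cP_0$ and $z(\tau)=\exp(-\ri V_0\int_{-\infty}^\tau\beta)\psi$. Then
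\[
\partial_\tau\big(T^\kappa(0,\tau)z(\tau)\big)=\ri\beta(\tau)\,T^\kappa(0,\tau)(1-\cP_0)Vz(\tau),
\]
and the lemma gives $u^\eps_{h_\kappa}(-R)\to\rme^{-\ri sV_0}\psi$ as $\kappa\to0$. On the other hand $u_h^\eps(-R)=\psi$, and $U^\eps_{h_\kappa}(0,-R)\to U_h^\eps(0,-R)$ strongly. From~\eqref{eq:uniform} we obtain $d(\rme^{-\ri sV_0}\psi,\psi)\le\delta$. Since $\delta$ and $s$ are arbitrary, $\psi$ is an eigenvector of $V_0$. \qed

\paragraph{Proof of (iii).}
Here the sets $F_m(\delta)$ cover $\cF_1$, so the union of their interiors is open and dense. By Baire's theorem there is one $f\in\cF_1$ which, for every $\delta>0$, has a neighbourhood satisfying~\eqref{eq:uniform} for some $m$.

Let $-\infty\le t<t'\le0$ and $\tau>0$. Define $h\in\cF_1$ by replacing the part of $f$ between $t$ and $t'$ by a linear ramp on $[t'-\tau,t']$, and translating the earlier part accordingly. If $t=-\infty$, the earlier part is $0$. Translations are continuous in $\mathrm L^1$, and $f,f'$ are integrable. Hence $h$ is close to $f$ in $\mathrm W^{1,1}$ when $\tau$ is small and either $t'-t$ is small, or $t=-\infty$ and $t'$ is near $-\infty$. As $\tau\to0$, $u_h^\eps(0)\to U_f^\eps(0,t')u_f^\eps(t)$, with $u_f^\eps(-\infty)=\psi$. For such pairs $t,t'$, \eqref{eq:uniform} gives
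\begin{equation}\label{eq:equi}
d\big(u_f^\eps(t),u_f^\eps(t')\big)\le\delta\qquad\text{for all }\eps\le1/m.
\end{equation}

If $f(t)>0$, we apply the hypothesis to the coupling $g=f(t)$ and the switching function $f(t+\cdot)/g$. It shows that the line $\C u_f^\eps(t)$ converges to a line $\ell(t)$ which is not orthogonal to $\psi$. If $f(t)=0$, the same holds with $\ell(t)=\C\psi$. By~\eqref{eq:equi}, $\ell$ is continuous on $[-\infty,0]$. Taking $t=t'-\eps s$ in~\eqref{eq:equi} and using~\eqref{eq:freeze}, we get $\rme^{\ri sH(f(t'))}\ell(t')=\ell(t')$ for all $s\ge0$. So $\ell(t')$ is spanned by an eigenvector of $H(f(t'))$.

On an interval where $f$ is constant, the propagator fixes this line, so $\ell$ is constant there. Hence $\ell$ is a continuous function of $\lambda=f(t)\in[0,1]$. Its unit vector with positive overlap with $\psi$ is the required curve. \qed

\subsection{Examples}\label{sec:examples}

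We prove the four parts of Proposition~\ref{prop:examples} in turn. For $f(t)=\rme^t$ and coupling $g$, the phase of a branch is $\theta(g)=\int_0^gE(\lambda)\,d\lambda/\lambda$.

\paragraph{A limit which is not an eigenstate.}
Let
\[
H_0=\begin{pmatrix}0&0&0\\0&0&0\\0&0&2\end{pmatrix},\qquad
V=\begin{pmatrix}-c&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
c=\int_0^1\frac{\sqrt{1+\lambda^2}-1}\lambda\,d\lambda .
\]
The branches issued from the first two basis vectors $e_1,e_2$ have energies $E_1=-c\lambda$ and $E_2=1-\sqrt{1+\lambda^2}$, so that $\theta_1=\theta_2=-c$. The integrand defining $c$ is strictly increasing, so $c<\sqrt2-1$ and $E_1(1)\ne E_2(1)$. For $\psi=(e_1+e_2)/\sqrt2$, we have $\la\psi,\Phi\ra=(1+\la e_2,\phi_2(1)\ra)/2>0$. By Theorem~\ref{thm:states}, the limit exists and is not an eigenvector.

\paragraph{Infinitely many exceptional couplings.}
Let $a_n=2^{-n^2}$ and $s_n=a_n^4$. For $i=1,2$, consider the system with orthonormal basis $e$, $(e_n)$, where $n\ge1$ has the parity of $i$, given by
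\[
H_0e=0,\qquad H_0e_n=s_ne_n,\qquad Ve=\sum_na_ne_n,\qquad Ve_n=a_ne+e_n .
\]
For $\lambda>0$ it has the eigenvalue $E_i=-\lambda w_i$ with eigenvector $x_i$, where
\[
w_i=\sum_n\frac{a_n^2}{s_n/\lambda+1+w_i},\qquad x_i=e-\sum_n\frac{a_n}{s_n/\lambda+1+w_i}\,e_n .
\]
The first equation has a unique positive solution $w_i<1$, which increases with $\lambda$ and tends to $0$ as $\lambda\to0$. Since $H(\lambda)$ is positive as a form on $e^\perp$, the negative eigenvalue $E_i$ is simple and isolated. So $w_i$ and $x_i$ are analytic on $(0,1]$. Moreover $x_i\to e$ as $\lambda\to0$, and the $n$-th component of $x_i$ has total variation at most $2a_n$. Thus $x_i$ has finite length and real components, and $x_i/\|x_i\|$ is a branch.

Let $n$ have the parity of $i$, and let $\lambda\le s_n$. Then $w_i\ge a_n^2\lambda/(3s_n)$, whereas for the other system
\[
w_{3-i}\le\sum_{m>n}a_m^2+s_n\sum_{m<n}a_m^{-2}=o(a_n^2).
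\]
Hence $|\theta_i(s_n)|\ge a_n^2s_n/6$ and $\theta_{3-i}(s_n)=o(a_n^2s_n)$. The analytic function $\theta_1/\theta_2$ on $(0,1]$ therefore takes every positive value infinitely often. It has countably many critical values, and we choose $\kappa>0$ which is not one of them.

Take the direct sum of the first system and of $\kappa$ times the second, with $\psi=(e\oplus e)/\sqrt2$. At infinitely many $g$ we have $\theta_1=\kappa\theta_2$ and $\theta_1'\ne\kappa\theta_2'$, that is, $E_1(g)\ne\kappa E_2(g)$. The overlap is positive, and Theorem~\ref{thm:states} gives the claim.

\paragraph{A H\"older curve along which the formula fails.}
Let $\mathcal K=\ell^2(\N_0)\oplus\ell^2(\N)$ and $\cH=\mathcal K\oplus\mathcal K$. Define
\[
H(\lambda)=\begin{pmatrix}0&A(\lambda)^*\\A(\lambda)&0\end{pmatrix},\qquad
A(\lambda)(x,y)=\Big(\big(x_{m+1}-\tfrac\lambda2x_m\big)_{m\ge0},\ \big(b_n(y_n-l_n(x))\big)_{n\ge1}\Big).
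\]
The numbers $b_n>0$ and the finitely supported linear forms $l_n$ will be chosen inductively. Put $k(\lambda)=((\lambda/2)^m)_{m\ge0}$. Choosing $l_n$ amounts to choosing the polynomial $c_n(\lambda)=l_n(k(\lambda))$. We fix a real $\beta\in\mathrm C_{\rm c}^\infty((-1,0))$ with $\int\beta=\pi$, and we take $c_n$ real with
\begin{equation}\label{eq:cn}
c_n(0)=0,\qquad\sup_{[0,1]}|c_n|<2^{-n},\qquad\sup_{[0,1]}|c_n'|<M:=2\rme\|\beta\|_\infty+1 .
\end{equation}
The first component of $A(\lambda)$ is surjective, and the range of $A(\lambda)$ contains all $(0,y)$ with $y$ finitely supported. So $\ker A(\lambda)^*=\{0\}$, and $\ker H(\lambda)$ is spanned by $w(\lambda)=(k(\lambda),(c_n(\lambda))_n)\oplus0$. With $\psi=w(0)$ we have $\la\psi,w(\lambda)\ra=1$. The curve $w$ is H\"older continuous of every order less than $1$, since
\[
\sum_n\min(M^2\delta^2,4^{1-n})=O\big(\delta^2\log(1/\delta)\big)\qquad\text{as }\delta\to0.
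\]

Let $H^{(n)}(\lambda)$ be obtained by setting $b_m=0$ for $m>n$, and suppose that $H^{(n-1)}$ has been constructed. Let $e_m$ and $\hat e_m$ be the basis vectors of $\ell^2(\N)$ in the first and second copies of $\mathcal K$. Write $(k,(c_1,\dots,c_{n-1},0,\dots))\oplus0=\nu\varphi$, with $\|\varphi\|=1$ and $1\le\nu\le2$. The kernel of $H^{(n-1)}(\lambda)$ is spanned by $\varphi(\lambda)$ and the $e_m,\hat e_m$ with $m\ge n$, and $\varphi'(\lambda)$ is orthogonal to it.

We take $b_n=\kappa\eps$, so that $H^{(n)}=H^{(n-1)}+\eps B$ with $B$ bounded and independent of $\eps$. Let $\omega(t)=\kappa\,c_n(\rme^t)/\nu(\rme^t)$, and solve
\[
\ri z_0'=-\omega z_2,\qquad\ri z_1'=\kappa z_2,\qquad\ri z_2'=\kappa z_1-\omega z_0,\qquad(z_0,z_1,z_2)(-\infty)=(1,0,0).
\]
The functions $\omega,z_1,z_2$ are $O(\rme^t)$. For $z=z_0\varphi(\rme^t)+z_1e_n+z_2\hat e_n$, the vector $z'+\ri Bz$ is therefore integrable, and the equations say that it is orthogonal to $\ker H^{(n-1)}(\rme^t)$. We apply~\eqref{eq:product} and Lemma~\ref{lem:average}, with $\Lambda(t)=H^{(n-1)}(\rme^t)$. They show that, for $H^{(n)}$, $u^\eps(0)\to z(0)$ as $\eps\to0$ at fixed $\kappa$ and $c_n$. Notice that $|\la\psi,z(0)\ra|\le|z_0(0)|$.

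Consider first the resonant choice $\omega(t)=\beta(t)\cos\kappa t$, and substitute
\[
z_1=y_1\cos\kappa t-\ri y_2\sin\kappa t,\qquad z_2=y_2\cos\kappa t-\ri y_1\sin\kappa t .
\]
The system for $(z_0,y_1,y_2)$ has uniformly bounded coefficients supported in $[-1,0]$. As $\kappa\to\infty$ they converge weakly to those of
\[
\ri z_0'=-\tfrac12\beta y_2,\qquad y_1'=0,\qquad\ri y_2'=-\tfrac12\beta z_0 .
\]
By Ascoli's theorem the solutions converge uniformly, so $z_0(0)\to\cos(\pi/2)=0$. For $\kappa$ large we thus have $|z_0(0)|<1/n$, and the corresponding function $\kappa^{-1}\nu(\lambda)\beta(\log\lambda)\cos(\kappa\log\lambda)$ satisfies~\eqref{eq:cn}. We fix such a $\kappa$, and take for $c_n$ a polynomial which vanishes at $0$ and is close to this function in $\mathrm C^1$. This changes $\omega$ only slightly in $\mathrm L^1$, so all the strict inequalities persist.

Starting from $\eps_0=1$, we finally choose $\eps_n\le\eps_{n-1}/2$ and $b_n=\kappa\eps_n$ so small that
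\[
|\la\psi,u^{\eps_n}(0)\ra|<1/n\ \text{ for }H^{(n)},\qquad\|H^{(n)}-H^{(n-1)}\|\le2^{-n}\eps_{n-1}^2 .
\]
Then $H(\lambda)$ is bounded and $\|H-H^{(n)}\|\le2^{-n}\eps_n^2$. All these operators have the same $V$, with $\|V\|\le1$, and annihilate $\psi$ at $\lambda=0$. The propagators of $H$ and $H^{(n)}$ from $s$ to $0$ differ by at most $|s|\,\|H-H^{(n)}\|/\eps$. By~\eqref{eq:cook}, the two final states at $\eps=\eps_n$ differ by at most $2^{-n}$. Hence $\la\psi,u^{\eps_n}(0)\ra\to0$ for $H$ itself. Since $\|\Psi^\eps\|=|\la\psi,u^\eps(0)\ra|^{-1}$, the limit does not exist.

\paragraph{A singular switching function.}
Take the oscillator $H_0=a^*a$, with $V=a+a^*$ and $\psi$ the vacuum. The gap is $1$ for all $\lambda$, and the ground states are coherent states, which are not orthogonal to $\psi$. The state $u^\eps(t)$ is also coherent, with amplitude $z$ solving $\ri\eps z'=z+f$. Therefore
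\[
\Psi^\eps=\rme^{z(0)a^*}\psi,\qquad z(0)=-1+\int\rme^{\ri s/\eps}\,df(s).
\]
Let $f$ be the Cantor function on $[-1,0]$, extended by $0$. The last integral has modulus $\prod_{m\ge1}|\cos(3^{-m}/\eps)|$. This is a positive constant for $1/\eps=3^n\pi$, and it vanishes for $1/\eps=3^n\pi/2$, $n\ge1$. So the limit does not exist. \qed

\end{document}
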